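\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cp}[2]{C_p(#1,#2)}
\newcommand{\Cm}{C_p^-(W,G)}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}
\title[Compactness and group-valued functions]{Compactness, pseudocompactness and
groups of group-valued continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

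\begin{abstract}
Spaces $X$ and $Y$ are $G$-equivalent if the topological groups $\Cp{X}{G}$ and
$\Cp{Y}{G}$ are isomorphic. Shakhmatov and Sp\v{e}v\'ak proved that, for an NSS
group $G$, a $G$-regular space $X$ is pseudocompact exactly when $\Cp{X}{G}$ is
TAP. They also proved that, for a metrizable NSS group $G$, compactness is
preserved by $G$-equivalence of $G^\star$-regular spaces.

We show that the first theorem holds for a nontrivial group $G$ if and only if $G$
is STAP. We remove metrizability from the second theorem for every NSS group that
contains an arc, and for every nontrivial NSS group when the spaces are
zero-dimensional. In general it cannot be removed: we construct an Abelian NSS
group $G$ and two $G$-equivalent $G^\star$-regular spaces exactly one of which is
compact. Nor can $G^\star$-regularity be weakened to $G$-regularity, even for
separable metrizable $G$. These results answer four questions of Shakhmatov and
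Sp\v{e}v\'ak. All examples are constructed in ZFC.
\end{abstract}

\maketitle

Spaces are Tychonoff, topological groups are Hausdorff, and continua are
metrizable. Undefined terms can be found in \cite{AT,Eng}. We write $e$ (or $0$)
for the identity of a group, $\cong$ for topological isomorphism, and $\alpha D$
for the one-point compactification $D\cup\{\infty\}$ of a locally compact space
$D$. The tightness of $X$ is $t(X)$, and $l^*(X)$ is the supremum of the Lindel\"of
numbers of the finite powers of $X$. A group-valued function is \emph{supported
in} $U$ if it equals $e$ outside $U$.

\section{Introduction}

For a space $X$ and a topological group $G$, the group $C(X,G)$ of continuous maps
$X\to G$ is denoted by $\Cp{X}{G}$ when it carries the topology inherited from
$G^X$. Spaces $X$ and $Y$ are \emph{$G$-equivalent} if $\Cp{X}{G}\cong\Cp{Y}{G}$.

\begin{definition}[\cite{SS}]
A space $X$ is \emph{$G$-regular} if, for every $x\in X$ and every neighborhood
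$U$ of $x$, some $f\in C(X,G)$ supported in $U$ satisfies $f(x)\ne e$. It is
\emph{$G^\star$-regular} if $f(x)$ can always be taken to be one fixed element
$g_0\neq e$, and \emph{$G^{\star\star}$-regular} if $f(x)$ can be prescribed
arbitrarily.
\end{definition}

\begin{definition}
Let $G$ be a topological group.
\begin{itemize}
\item[(i)] $G$ is \emph{NSS} if some neighborhood of $e$ contains no nontrivial
subgroup.
\item[(ii)] \cite{SS} A set $A\subseteq G$ is \emph{absolutely productive} if
$\prod_{n=0}^\infty a_n^{z_n}$ converges for all pairwise distinct $a_n\in A$ and
all $z_n\in\Z$. The group $G$ is \emph{TAP} if all such sets are finite.
\item[(iii)] \cite{DT} A sequence $(g_n)$ in $G$ is \emph{hyper-null} if
$g_n^{z_n}\to e$ for all $z_n\in\Z$. The group $G$ is \emph{STAP} if every
hyper-null sequence is eventually equal to $e$.
\end{itemize}
\end{definition}

One has NSS $\Rightarrow$ STAP $\Rightarrow$ TAP \cite{DT}. Neither implication
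can be reversed; for instance, an infinite pseudocompact group without nontrivial
convergent sequences is STAP but not NSS (see \cite[Proposition 4.10]{SS}).

Shakhmatov and Sp\v{e}v\'ak extended two classical theorems on $l$-equivalence to
this setting. If $G$ is NSS, then a $G$-regular space $X$ is pseudocompact if and
only if $\Cp{X}{G}$ is TAP \cite[Theorem 6.5]{SS}. If $G$ is also metrizable, then
a $G^\star$-regular space $X$ is compact if and only if $\Cp{X}{G}$ is TAP and
countably tight \cite[Theorem 7.6]{SS}. In particular, for such $G$, compactness
is preserved by $G$-equivalence of $G^\star$-regular spaces
\cite[Corollary 7.7]{SS}.

Dikranjan, Shakhmatov and Sp\v{e}v\'ak \cite{DSS} later showed that NSS cannot be
replaced by TAP in the first theorem, even for compact $X$. More recent work on
tightness-like properties of $\Cp{X}{G}$ keeps the assumption that $G$ is
metrizable; see \cite{MS} and the references there. We consider the following
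problems.

\begin{problem}\label{P1}
For which groups $G$ does the TAP property of $\Cp{X}{G}$ characterize
pseudocompactness of $G$-regular spaces $X$?
\end{problem}

\begin{problem}[{\cite[Question 11.1]{SS}}]\label{P2}
In the theorem on preservation of compactness, can one {\rm(i)} omit metrizability
of $G$, or {\rm(ii)} replace $G^\star$-regularity by $G$-regularity?
\end{problem}

We use the numbering of the version of \cite{SS} whose last section begins with
Problem \ref{P2}. The Question 11.1 answered in \cite{DSS} is a different one.

Section \ref{s:basic} lists the known facts that we need. In Section \ref{s:psc}
we solve Problem \ref{P1}: the answer is the class of STAP groups (Theorem
\ref{t:psc}). We also give a TAP group $G$ for which $G$-equivalence preserves
neither compactness nor pseudocompactness (Example \ref{e:TAP}), answering
\cite[Question 11.3]{SS}.

In Section \ref{s:comp} we characterize compactness of $X$ in terms of $\Cp{X}{G}$
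without assuming that $G$ is metrizable (Theorem \ref{t:comp}). As a consequence,
$G$-equivalence preserves compactness of arbitrary Tychonoff spaces for every NSS
group $G$ containing an arc (Corollary \ref{c:comp}).

The remaining sections show that both parts of Problem \ref{P2} have negative
answers. Section \ref{s:plank} contains a construction common to the two
counterexamples. In Section \ref{s:ex1} we settle part (ii) (Theorem \ref{t:ex1}),
and with it \cite[Questions 11.2 and 11.11]{SS}. In Section \ref{s:cook} we build
an NSS group $G$ from a Cook continuum $C$ and determine all continuous maps
$C\to G$. This group is used in Section \ref{s:ex2} to settle part (i) (Theorem
\ref{t:ex2}). The use of Cook continua as a source of rigidity is classical; see
\cite{PT}. Section \ref{s:open} records what we could not decide.

\section{Basic results}\label{s:basic}

A \emph{prenorm} on $G$ is a function $\|\cdot\|:G\to[0,\infty)$ with $\|e\|=0$,
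$\|g^{-1}\|=\|g\|$ and $\|gh\|\le\|g\|+\|h\|$.

\begin{fact}\label{f:metric}
\begin{itemize}
\item[(i)] For every neighborhood $U$ of $e$ there is a continuous prenorm on $G$
with $\{g:\|g\|<1\}\subseteq U$ \cite[Section 3.3]{AT}.
\item[(ii)] A group of countable pseudocharacter admits a continuous metric
\cite[Section 3.3]{AT}. Every NSS group has countable pseudocharacter.
\item[(iii)] A pseudocompact space admitting a continuous metric is compact.
\end{itemize}
\end{fact}

\begin{lemma}\label{l:cluster}
Let $X$ be pseudocompact, let $\theta_i\in C(X,\R)$ for $i\in\N$, and let $(x_n)$
be a sequence in $X$. There are $x\in X$ and a subsequence of $(x_n)$ along which
$\theta_i(x_n)\to\theta_i(x)$ for every $i$.
\end{lemma}
\begin{proof}
The image of $X$ in $\R^\N$ under $(\theta_i)_{i\in\N}$ is compact and metrizable.
\end{proof}

\begin{fact}[\cite{Cook}; see also {\cite[Appendix A]{PT}} and \cite{Krz}]
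\label{f:cook}
There is a nondegenerate hereditarily indecomposable continuum $C$ such that, for
every subcontinuum $K\subseteq C$, each continuous map $K\to C$ is either constant
or the inclusion.
\end{fact}

The letter $C$ standing alone always denotes this continuum, with a fixed metric.
We use the following standard facts \cite{Nad}.
\begin{itemize}
\item Every component of a proper closed subset $N$ of a continuum meets the
boundary of $N$ (\emph{boundary bumping}).
\item Every sequence of subcontinua of a continuum has a subsequence converging to
a subcontinuum in the Hausdorff metric.
\item A nondegenerate subcontinuum of $C$ stays connected when a finite set is
removed, because it has uncountably many pairwise disjoint dense composants.
\end{itemize}

For an almost disjoint family $\mathscr A$ of infinite subsets of $\N$, let
$\Psi=\N\cup\mathscr A$ be the usual locally compact zero-dimensional space. The
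points of $\N$ are isolated, and the sets $\{y\}\cup\{m\in y:m\ge n\}$ form a base
of compact open neighborhoods of $y\in\mathscr A$.

\begin{fact}[\cite{Mr}]\label{f:mrowka}
There is an infinite maximal almost disjoint family $\mathscr A$ for which the
pseudocompact space $\Psi$ satisfies $\beta\Psi=\alpha\Psi$.
\end{fact}

We fix such a space $\Psi$.

\begin{lemma}\label{l:indep}
For a closed subset $F$ of a compact metrizable space $K$, there is a continuous
map $K\to\ell_1$ that vanishes on $F$ and sends the points of $K\setminus F$ to a
linearly independent family.
\end{lemma}
\begin{proof}
Take $x\mapsto(2^{-n}\varphi_n(x))_n$, where $\{\varphi_n:n\in\N\}$ is uniformly
dense in the set of continuous functions $K\to[-1,1]$ vanishing on $F$.
\end{proof}

\section{Pseudocompactness of $X$ and STAP property of $G$}\label{s:psc}

\begin{theorem}\label{t:psc}
For a nontrivial topological group $G$, the following conditions are equivalent:
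\begin{itemize}
\item[(i)] $G$ is STAP;
\item[(ii)] $\Cp{X}{G}$ is TAP for every pseudocompact space $X$;
\item[(iii)] a $G$-regular space $X$ is pseudocompact if and only if $\Cp{X}{G}$
is TAP;
\item[(iv)] $\Cp{\alpha\N}{G}$ is TAP.
\end{itemize}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii) Suppose that $\{f_n:n\in\N\}$ is a faithfully indexed
absolutely productive subset of $\Cp{X}{G}\setminus\{e\}$. Then $(f_n)$ is
hyper-null, and so is $(f_n(x))$ for each $x\in X$. By (i),
\begin{equation}\label{eq:pf}
\text{for each $x\in X$, we have $f_n(x)=e$ for all but finitely many $n$.}
\end{equation}
Pick $x_n$ with $f_n(x_n)\ne e$. The sequence $(f_n(x_n))$ is not hyper-null.
After passing to a subsequence, Fact \ref{f:metric}(i) gives a continuous prenorm
and integers $z_n$ such that the functions $u_n=f_n^{z_n}$ satisfy
$\|u_n(x_n)\|\ge1$.

Apply Lemma \ref{l:cluster} to the functions $\|u_i(\cdot)\|$, and use
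\eqref{eq:pf} at the resulting point. We get an infinite set $M\subseteq\N$ such
that $\lim_{n\in M}\|u_i(x_n)\|=0$ for every $i\in M$. Using \eqref{eq:pf} again,
choose $n_0<n_1<\cdots$ in $M$ so that
\[
\sum_{l<k}\|u_{n_l}(x_{n_k})\|\le\tfrac12
\qquad\text{and}\qquad
u_{n_l}(x_{n_k})=e\ \text{ for } l>k.
\]
By absolute productivity, each function $F_m=\prod_{l=m}^\infty u_{n_l}$ is
continuous. Moreover, $\|F_m(x_{n_k})\|\ge\frac12$ whenever $k\ge m$. Lemma
\ref{l:cluster} now gives a point $x$ with $\|F_m(x)\|\ge\frac12$ for all $m$. But
$F_m(x)=e$ for large $m$ by \eqref{eq:pf}, a contradiction.

(ii)$\Rightarrow$(iii) If $X$ is $G$-regular and not pseudocompact, then
$\Cp{X}{G}$ is not TAP, by \cite[Lemma 6.4 and Proposition 4.6]{SS}.

(iii)$\Rightarrow$(iv) The space $\alpha\N$ is compact and $G$-regular.

(iv)$\Rightarrow$(i) Suppose that $(g_n)$ is a hyper-null sequence in
$G\setminus\{e\}$. Let $f_n$ equal $g_n$ at $n$ and $e$ elsewhere. Every product
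of powers of distinct $f_n$'s converges pointwise to a function of the form
$n\mapsto g_n^{z_n}$, $\infty\mapsto e$, which is continuous. Thus
$\{f_n:n\in\N\}$ is absolutely productive.
\end{proof}

\begin{corollary}
For every STAP group $G$, pseudocompactness is preserved by $G$-equivalence of
$G$-regular spaces.
\end{corollary}

The corollary fails for TAP groups. The next example should be compared with the
one in \cite{DSS}.

\begin{example}\label{e:TAP}
\emph{Let $G$ be the subgroup of $\R^\N$ formed by the finitely supported
sequences. Then $G$ is a pathwise connected metrizable TAP group, and $\alpha\N$
is $G$-equivalent to $\N\oplus\alpha\N$.}

In a hyper-null sequence of nonzero elements of $G$, each coordinate is eventually
zero. So some subsequence has pairwise disjoint supports, and this subsequence is
not summable in $G$. Hence $G$ is TAP.

Next, $\Cp{\alpha\N}{G}\cong G\times H$, where $H\subseteq\R^{\N\times\N}$
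consists of the matrices whose rows are finitely supported and whose columns tend
to $0$. Partition $\N$ into infinite sets $A_n$, and let
$T=\bigcup_n\{n\}\times A_n$. Then $H$ is the direct product of the subgroups of
matrices supported in $T$ and in its complement. The first subgroup is isomorphic
to $G^\N$, since $T$ meets each column once. As $G^\N\cong G^\N\times G^\N$, we
get $\Cp{\alpha\N}{G}\cong G^\N\times\Cp{\alpha\N}{G}\cong\Cp{\N\oplus\alpha\N}{G}$.
\end{example}

\section{Compactness and non-metrizable groups}\label{s:comp}

Since $\Cp{X}{G}$ contains a copy of $G$, its tightness can be large for reasons
unrelated to $X$. We therefore measure tightness only on certain subsets.

\begin{definition}
Let $G$ and $H$ be topological groups. A set $A\subseteq H$ is
\emph{$G$-bounded} if $h(A)$ has compact closure in $G$ for every continuous
homomorphism $h:H\to G$. Let $t_G(H)$ be the supremum of the cardinals $t(A)$ over
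all $G$-bounded sets $A\subseteq H$.
\end{definition}

Clearly, $H\cong H'$ implies $t_G(H)=t_G(H')$. The next lemma adapts
Arhangel'ski\u{\i}'s argument from \cite[Theorem II.1.1]{A}.

\begin{lemma}\label{l:upper}
If $G$ has countable pseudocharacter, then $t_G(\Cp{X}{G})\le l^*(X)$ for every
space $X$.
\end{lemma}
\begin{proof}
Let $d$ be a continuous metric on $G$, and let $A$ be $G$-bounded. For each
$x\in X$, the set $\{f(x):f\in A\}$ has compact closure, so $d$ generates its
topology. Hence the topology of $A$ is that of pointwise convergence with respect
to $d$.

Let $f\in A$ lie in the closure of $B\subseteq A$. For $n\ge1$, the open sets
$\{x\in X:d(b(x),f(x))<1/n\}^n$ with $b\in B$ cover $X^n$. Choose $B_n\subseteq B$
of size at most $l^*(X)$ that gives a subcover. Then $f$ is in the closure of
$\bigcup_nB_n$.
\end{proof}

\begin{lemma}\label{l:bounded}
Let $G$ be STAP. Suppose that either $\Lambda=[0,1]$, or $\Lambda=\{0,1\}$ and
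$\operatorname{ind}X=0$. If $\gamma:\Lambda\to G$ is continuous and $\gamma(0)=e$,
then $A=\{\gamma\circ\varphi:\varphi\in C(X,\Lambda)\}$ is $G$-bounded in
$\Cp{X}{G}$.
\end{lemma}
\begin{proof}
Let $h:\Cp{X}{G}\to G$ be a continuous homomorphism. Let $L$ be the set of all
$x\in X$ such that, for every neighborhood $U$ of $x$, some function supported in
$U$ lies outside $\ker h$.

If $L$ were infinite, there would be pairwise disjoint open sets $U_n$ meeting
$L$, and functions $f_n\notin\ker h$ supported in $U_n$. Then $(f_n)$, and hence
$(h(f_n))$, would be hyper-null. Since $G$ is STAP, this is impossible. So $L$ is
finite.

Let $G_0$ be the subgroup generated by $\gamma(\Lambda)$. Given $g\in G_0$ and a
neighborhood $U$ of a point $x$, there is a function supported in $U$ with value
$g$ at $x$. Indeed, take a product of functions $(\gamma\circ(s\varphi))^{\pm1}$,
where $s\in\Lambda$, and $\varphi\in C(X,\Lambda)$ equals $1$ at $x$ and $0$
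outside $U$.

Suppose that $f\in C(X,G_0)$ equals $e$ on $L$, and let $K\subseteq X\setminus L$
be finite. The points of $K$ have pairwise disjoint neighborhoods missing $L$ such
that every function supported in one of them lies in $\ker h$. By the previous
paragraph, some element of $\ker h$ agrees with $f$ on $K\cup L$. Since $\ker h$
is closed, $f\in\ker h$.

It follows that $h(\gamma\circ\varphi)$ depends only on $\varphi\res L$. For
$x\in L$, choose $\varphi_x\in C(X,\Lambda)$ with $\varphi_x(x)=1$ and with
pairwise disjoint supports. Then $h(A)$ is the image of the compact space
$\Lambda^L$ under the continuous map
$(s_x)\mapsto h\bigl(\gamma\circ\sum_{x\in L}s_x\varphi_x\bigr)$.
\end{proof}

\begin{theorem}\label{t:comp}
Let $G$ be a nontrivial STAP group of countable pseudocharacter, for example a
nontrivial NSS group. Suppose that $G$ contains an arc or that
$\operatorname{ind}X=0$. Then:
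\begin{itemize}
\item[(i)] $l^*(X)=t_G(\Cp{X}{G})$;
\item[(ii)] $X$ is compact if and only if $\Cp{X}{G}$ is TAP and
$t_G(\Cp{X}{G})=\omega$.
\end{itemize}
\end{theorem}
\begin{proof}
We can choose $\gamma$ in Lemma \ref{l:bounded} to be an embedding. Then $X$ is
$G$-regular, and the $G$-bounded set $A$ is homeomorphic to $\Cp{X}{\Lambda}$. The
latter space contains a copy of $\Cp{X}{\R}$ in the first case, and is
$\Cp{X}{\Z(2)}$ in the second. In both cases $t(A)\ge l^*(X)$ by Pytkeev's
inequality, in the form given in \cite[Lemma 7.3]{SS}. Together with Lemma
\ref{l:upper}, this proves (i). Item (ii) follows from (i) and Theorem
\ref{t:psc}, because pseudocompact Lindel\"of spaces are compact.
\end{proof}

\begin{corollary}\label{c:comp}
Let $G$ be a nontrivial NSS group. Then $G$-equivalence of zero-dimensional spaces
preserves compactness and $l^*$. If $G$ contains an arc, the same is true for all
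Tychonoff spaces.
\end{corollary}

For instance, the second statement applies to every nonzero locally convex space
with a continuous norm.

\section{Removing a point from a compact space}\label{s:plank}

From now on all groups are Abelian and written additively. In this section $G$ is
an NSS group, $W$ is a compact metrizable space, and $p\in W$. Let $\Cm$ be the
group $C(W,G)$ with the topology of pointwise convergence on $W\setminus\{p\}$.

Map the Cantor set onto $W$ and collapse the fiber over $p$. This gives a
zero-dimensional compact metrizable space $\Delta$ and a continuous surjection
$r:\Delta\to W$ such that $r^{-1}(p)$ is a single point $\delta_0$. Put
$D=\Delta\times\Psi$ and
\[
Z=\bigl\{(r(\delta),(\delta,y)):(\delta,y)\in D\bigr\}\cup(W\times\{\infty\})
\subseteq W\times\alpha D .
\]
The set $Z$ is closed, hence compact. We identify its two parts with $D$ and $W$,
so that the first projection is a retraction $R:Z\to W$. Define
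\[
Y(W,p)=Z\setminus\{p\}.
\]
Let $C_p^0(D,G)$ be the subgroup of $\Cp{\alpha D}{G}$ consisting of the functions
that vanish at $\infty$. Through the second projection, these are exactly the
continuous functions on $Z$ that vanish on $W$. Note that
$\Cp{\alpha D}{G}\cong C_p^0(D,G)\times G$.

\begin{lemma}\label{l:plank}
Let $Y=Y(W,p)$.
\begin{itemize}
\item[(i)] $Y$ is not compact, and each $f\in C(Y,G)$ has a unique continuous
extension to $Z$.
\item[(ii)] If the condition defining $G$-regularity (respectively,
$G^\star$-regularity with the element $g_0$) holds in $W$ at all points other than
$p$, then $Y$ is $G$-regular (respectively, $G^\star$-regular with $g_0$).
\item[(iii)] Suppose that $\Theta:C(W,G)\to C_p^0(D,G)$ is a homomorphism such
that, for every $d\in D$, the map $f\mapsto f(R(d))+\Theta f(d)$ is continuous on
$\Cm$. Then
\[
\Cp{Y}{G}\times G\cong\Cm\times\Cp{\alpha D}{G}.
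\]
\end{itemize}
\end{lemma}
\begin{proof}
(i) The natural map $q:\Delta\times\alpha\Psi\to Z$, with
$q(\delta,\infty)=r(\delta)$, is continuous and onto, hence a quotient map. In
particular, $D$ is dense in $Z$, so $Y$ is not compact.

The space $D$ is pseudocompact, so $\beta D=\Delta\times\alpha\Psi$ by
Glicksberg's theorem \cite{Gl} and Fact \ref{f:mrowka}. By Fact \ref{f:metric},
$f(D)$ is compact. Hence $f\res D$ extends to a continuous map
$F:\Delta\times\alpha\Psi\to G$. By continuity, $F=f\circ q$ at all points other
than $(\delta_0,\infty)$, which is the only point of $q^{-1}(p)$. So $F$ is
constant on the fibers of $q$ and induces the required extension.

(ii) Compact open subsets of $D$ are clopen in $Z$, which takes care of the points
of $D$. A point $w\in W\setminus\{p\}$ has a base of neighborhoods
$R^{-1}(U)\setminus K$, where $U$ is a neighborhood of $w$ in $W$ and
$K\subseteq D$ is compact and open. If $f\in C(W,G)$ is supported in $U$, take
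$f\circ R$ and redefine it to be $0$ on $K$.

(iii) Put $Ef=f\circ R+\Theta f$. Then $Ef$ extends $f$, and
$E:\Cm\to\Cp{Y}{G}$ is a continuous homomorphism. By (i), the map
$f\mapsto\bigl(f\res W,\,f-E(f\res W)\bigr)$ is a well-defined continuous
homomorphism from $\Cp{Y}{G}$ to $\Cm\times C_p^0(D,G)$. Its inverse
$(u,v)\mapsto Eu+v$ is continuous as well.
\end{proof}

\section{$G^\star$-regularity cannot be replaced by $G$-regularity}\label{s:ex1}

Fix disjoint nondegenerate subcontinua $C_1$ and $C_2$ of $C$, with countable
bases $\mathscr B_1$ and $\mathscr B_2$. For $U\in\mathscr B_j$, let
$e_U:C_j\to\ell_1$ be given by Lemma \ref{l:indep} for $F=C_j\setminus U$. Use a
separate copy of $\ell_1$ for each $U$, and let $G_j$ be the subgroup of the
$\ell_1$-sum of these copies generated by all the sets $e_U(C_j)$. Then $G_j$ is a
separable metrizable NSS group, and $C_j$ is $G_j$-regular.

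\begin{lemma}\label{l:const}
All continuous maps $C_2\to G_1$ and $C_1\to G_2$ are constant.
\end{lemma}
\begin{proof}
The group $G_1$ is a countable union of sets
\[
P=\Bigl\{\sum_{l=1}^m a_l\,e_{U_l}(x_l):x_l\in B_l\Bigr\},
\]
where $m\ge0$, $a_l\in\Z\setminus\{0\}$, the sets $B_l\subseteq U_l$ are compact,
and $B_l\cap B_{l'}=\emptyset$ whenever $l\ne l'$ and $U_l=U_{l'}$. By linear
independence, the natural map $\prod_lB_l\to P$ is a homeomorphism.

Suppose that $f:C_2\to G_1$ is continuous and not constant. By the Baire theorem,
some $P$ contains a proper closed neighborhood $N$ of a point $f(x_0)$ in
$f(C_2)$. The component $L$ of $x_0$ in $f^{-1}(N)$ meets the boundary of
$f^{-1}(N)$, so $f$ is not constant on $L$. Hence some coordinate map
$L\to B_l\subseteq C_1$ is not constant. It is not the inclusion, since
$L\subseteq C_2$. This contradicts Fact \ref{f:cook}. The other case is symmetric.
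\end{proof}

\begin{theorem}\label{t:ex1}
There exist a separable metrizable Abelian NSS group $G$ and $G$-equivalent
$G$-regular spaces $X$ and $Y$ such that $X$ is compact and $Y$ is not. Moreover,
$X$ is not $G^\star$-regular.
\end{theorem}
\begin{proof}
Let $G=G_1\times G_2$. Obtain $W$ from $C_1\oplus C_2$ by identifying a point of
$C_1$ with a point of $C_2$, and let $p$ be the resulting point. Fix
$w_j\in C_j\setminus\{p\}$. By Lemma \ref{l:const}, every
$f=(f^1,f^2)\in C(W,G)$ satisfies
\[
f(p)=\bigl(f^1(w_2),f^2(w_1)\bigr).
\]
Thus $\Cm=\Cp{W}{G}$, and Lemma \ref{l:plank}(iii) applies with $\Theta=0$. Also,
$\Cp{W}{G}\times G\cong\Cp{C_1\oplus C_2}{G}$, by adding a constant on $C_2$.

Let $X=C_1\oplus C_2\oplus\alpha D$, and let $Y$ be $Y(W,p)$ with two isolated
points added. Then
\[
\Cp{Y}{G}\cong\Cp{W}{G}\times\Cp{\alpha D}{G}\times G\cong\Cp{X}{G}.
\]
The space $X$ is compact and $G$-regular. By Lemma \ref{l:plank}, $Y$ is
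$G$-regular and not compact.

Finally, by Lemma \ref{l:const}, a continuous map $C_1\to G$ that vanishes
somewhere takes its values in $G_1\times\{0\}$, and one on $C_2$ takes its values
in $\{0\}\times G_2$. Hence $X$ is not $G^\star$-regular.
\end{proof}

\section{Group-valued functions on a Cook continuum}\label{s:cook}

For a non-empty closed set $F\subseteq C$, let $A(C/F)$ be the Graev free Abelian
topological group on $C/F$ with base point $F$. Denote the image of $x\in C$ in it
by $[x]$. Thus $[x]=0$ for $x\in F$, and the remaining elements $[x]$ form a
basis. The \emph{length} of an element is the sum of the absolute values of its
coefficients. The length is bounded on every compact subset of $A(C/F)$
\cite[Section 7.4]{AT}.

\begin{lemma}\label{l:rigid}
For every continuous map $f:C\to A(C/F)$, there is $\mu\in A(C/F)$ such that
$f(x)-\mu\in\Z[x]$ for all $x\in C$.
\end{lemma}
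\begin{proof}
Let $\sigma(x)$ be the set of points $t\in C\setminus F$, $t\ne x$, such that $[t]$
occurs in $f(x)$. Let $n$ be the largest size of $\sigma(x)$, attained at $x_0$.
If $n=0$, take $\mu=0$. Otherwise, write $\sigma(x_0)=\{t_1,\dots,t_n\}$, let
$a_j$ be the coefficient of $[t_j]$ in $f(x_0)$, and put $\mu=\sum_ja_j[t_j]$.

Choose pairwise disjoint closed neighborhoods $B_j$ of $t_j$ that miss
$F\cup\{x_0\}$. Let $\Gamma$ be the set of all $x\in C$ such that
\begin{equation}\label{eq:gamma}
f(x)-\sum_{j=1}^na_j[s_j]\in\Z[x]\quad\text{for some }s_1\in B_1,\dots,s_n\in B_n.
\end{equation}
The points $s_j=s_j(x)$ are unique, because $a_j([s_j]-[s_j'])$ has coefficient
sum $0$ and so cannot be a nonzero multiple of $[x]$. Since lengths are bounded,
\eqref{eq:gamma} defines a closed subset of $C\times\prod_jB_j$. Hence $\Gamma$ is
closed and the maps $s_j:\Gamma\to B_j$ are continuous.

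\smallskip
\noindent\emph{Claim. If $x\in\Gamma$ and $x\ne s_j(x)\in\inte B_j$ for all $j$,
then $x\in\inte\Gamma$.}

Let $x_k\to x$. Along a subsequence, $f(x_k)=\sum_la'_l[u_{l,k}]$, where the
nonzero coefficients $a'_l$ do not depend on $k$, the points
$u_{l,k}\in C\setminus F$ are distinct for each $k$, and $u_{l,k}\to u_l\in C$.
Then $f(x)=\sum_la'_l[u_l]$. So for each $j$ there is an $l$ with $u_l=s_j(x)$,
and for such $l$ we have $u_{l,k}\in\sigma(x_k)$ when $k$ is large. As
$|\sigma(x_k)|\le n$, there is exactly one such $l$ for each $j$, it satisfies
$a'_l=a_j$, and any remaining point $u_{l,k}$ equals $x_k$. Therefore
$x_k\in\Gamma$ for all large $k$ in the subsequence. This proves the claim.

\smallskip
Let $K$ be the component of $x_0$ in $\Gamma$. Since $s_j(x_0)=t_j\ne x_0$, Fact
\ref{f:cook} shows that $s_j$ is constantly $t_j$ on $K$. So it suffices to prove
that $\Gamma=C$.

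Assume not. Then $K$ meets the boundary of $\Gamma$. By the claim, it can do so
only at one of the points $t_j$, say $t_1$. Choose a closed ball $B\subseteq B_1$
about $t_1$ such that $s_j(\Gamma\cap B)\subseteq\inte B_j$ for all $j$. Define
$\tau:B\to C$ by
\[
\tau(x)=s_1(x)\ \text{ for }x\in\Gamma,\qquad\tau(x)=x\ \text{ for }x\notin\Gamma.
\]
By the claim, $s_1(x)=x$ at every boundary point of $\Gamma$ lying in $B$. Hence
$\tau$ is continuous.

Take $x_k\in(\inte B)\setminus\Gamma$ with $x_k\to t_1$, and let $L_k$ be the
component of $x_k$ in $B$. Then $L_k$ meets the boundary of $B$. The map $\tau$ is
the identity on the non-empty open subset $L_k\setminus\Gamma$ of $L_k$, and hence
on all of $L_k$ by Fact \ref{f:cook}. A subsequence of $(L_k)$ converges to a
nondegenerate continuum $L\subseteq B$ which contains $t_1$ and on which $\tau$ is
the identity.

On the other hand, the component $K'$ of $t_1$ in $K\cap B$ is nondegenerate by
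boundary bumping, and $\tau$ is constant on $K'$. So $\tau$ is neither constant
nor the identity on the continuum $L\cup K'$. This contradicts Fact \ref{f:cook}.
\end{proof}

We now define the group $G$ used in the rest of the paper. Fix disjoint infinite
closed sets $S^0,S^1\subseteq C$ and $\varepsilon>0$ such that $2\varepsilon$ is
less than the distance between them. Let $I=C\times\N$. For $i=(x,m)\in I$, put
$c_i=x$, and let $U_i$ be the open ball of radius $2^{-m}\varepsilon$ about $x$.
Each $U_i$ misses $S^0$ or $S^1$.

Let $A_i=A(C/F_i)$, where $F_i=(C\setminus U_i)\cup\{c_i\}$, and denote its
generators by $[x]_i$. Choose a continuous function $\rho_i:C\to[0,1]$ that
equals $1$ at $c_i$ and $0$ outside $U_i$. Give
$\R\times\bigoplus_{i\in I}A_i$ the box topology, and put
\[
g_0=(1,0),\qquad b_i(x)=(\rho_i(x),[x]_i)\quad(x\in C).
\]
Let $G$ be the subgroup generated by all these elements. The map $b_i:C\to G$ is
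continuous and supported in $U_i$, and $b_i(c_i)=g_0$. So $C$ is
$G^\star$-regular. The element $g_0$ and the elements $b_i(t)$, where $i\in I$ and
$t\in U_i\setminus\{c_i\}$, form a basis of $G$.

\begin{lemma}\label{l:G}
\begin{itemize}
\item[(i)] $G$ is NSS.
\item[(ii)] For a finite set $T\subseteq C$, the subgroup generated by $g_0$ and
all $b_i(t)$ with $i\in I$, $t\in T$ is discrete.
\item[(iii)] The elements of a compact subset of $G$ involve only finitely many
indices $i$, and their coefficients are bounded.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma \ref{l:indep}, there is a continuous homomorphism $A_i\to\ell_1$ that
sends the basis to a linearly independent family. So $A_i$ is NSS, and its
subgroup generated by $\{[t]_i:t\in T\}$ is discrete. Taking box neighborhoods
gives (i), and also (ii), since $G\cap(\R\times\{0\})=\Z g_0$.

A sequence whose $n$th term has a nonzero $i_n$th coordinate, with the $i_n$
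pairwise distinct, has no cluster point in the box topology. So a compact set
involves finitely many indices. Its projections to the groups $A_i$ have bounded
length and its projection to $\R$ is bounded. This gives (iii).
\end{proof}

We shall use the following observation twice. If $J\subseteq I$ is finite and
$c\in G$, then
\begin{equation}\label{eq:zero}
c\in\sum_{i\in J}\Z\,b_i(x)\ \text{ for infinitely many }x\in C
\quad\Longrightarrow\quad c=0.
\end{equation}
Indeed, for all but finitely many $x$, the nonzero elements $b_i(x)$ with $i\in J$
are basis elements that do not occur in $c$.

For a bounded locally constant function $z:U_i\to\Z$, the function $zb_i$,
extended by $0$ outside $U_i$, belongs to $C(C,G)$.

\begin{proposition}\label{p:rep}
Every $f\in C(C,G)$ has a unique representation
\[
f=c(f)+\sum_{i\in I}z_i^f\,b_i,
\]
where $c(f)\in G$ is a constant, the functions $z_i^f:U_i\to\Z$ are bounded and
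locally constant, and only finitely many of them are nonzero. If $f$ vanishes on
an infinite set, then $c(f)=0$.
\end{proposition}
\begin{proof}
The last statement follows from \eqref{eq:zero}. It implies uniqueness, because
$U_i\setminus\{c_i\}$ is dense in $U_i$.

For existence, let $J$ be the finite set of indices involved in $f(C)$, and let
$T=\{c_i:i\in J\}$. Apply Lemma \ref{l:rigid} to each $A_i$-coordinate of $f$. We
obtain $c\in G$, bounded functions $z_i:U_i\setminus\{c_i\}\to\Z$ and a function
$m:C\setminus T\to\Z$ such that
\[
f(x)=c+\sum_{i\in J}z_i(x)b_i(x)+m(x)g_0\qquad(x\in C\setminus T).
\]
Since $x\mapsto z_i(x)[x]_i$ is continuous and $z_i$ is bounded, $z_i$ is locally
constant. Hence $m$ is continuous on the connected set $C\setminus T$. It is
therefore constant, and we absorb $mg_0$ into $c$.

It remains to show that each $z_i$ is constant on a punctured neighborhood of
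$c_i$. The formula then extends to $T$ by continuity. Let $B\subseteq U_i$ be a
closed ball about $c_i$, and let $K$ be the component of $c_i$ in $B$. The set
$K\setminus\{c_i\}$ is non-empty and connected, so $z_i$ has a constant value $a$
on it.

Let $x_k\to c_i$ with $x_k\in B\setminus\{c_i\}$, and let $L_k$ be the component
of $x_k$ in $B$. Choose $y_k\in L_k$ on the boundary of $B$. Since
$L_k\setminus\{c_i\}$ is connected, $z_i(x_k)=z_i(y_k)$. Along a subsequence, the
$L_k$ converge to a subcontinuum of $K$ and $y_k\to y\in K\setminus\{c_i\}$. So
$z_i(x_k)=a$ for all large $k$ in this subsequence, as required.
\end{proof}

We call the summands $z_i^fb_i$ the \emph{components} of $f$. For $v\in C$, let
$I(v)=\{i\in I:v\in U_i\setminus\{c_i\}\}$.

\begin{lemma}\label{l:cont}
The following homomorphisms are continuous on $\Cp{C}{G}$:
\begin{itemize}
\item[(i)] $f\mapsto\sum_{i\in I(v)}z_i^f(v)\,a_i$, for any $v\in C$ and any
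family of elements $a_i\in G$;
\item[(ii)] $f\mapsto z_i^f(c_i)\in\Z$, for any $i\in I$;
\item[(iii)] $f\mapsto c(f)+\sum_{c_i=v}z_i^f(v)\,g_0$, for any $v\in C$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Fix $w\ne v$. By Proposition \ref{p:rep} and Lemma \ref{l:G}(ii), the
continuous homomorphism $f\mapsto f(v)-f(w)$ takes its values in a discrete
subgroup of $G$. For $i\in I(v)$, the coefficient of $b_i(v)$ in $f(v)-f(w)$ is
$z_i^f(v)$. So the homomorphism in (i) has an open kernel.

(ii) Choose a nondegenerate continuum $K\subseteq U_i$ containing $c_i$ and a
point $v\in K\setminus\{c_i\}$. Then $z_i^f(c_i)=z_i^f(v)$ for all $f$. Apply (i).

(iii) This homomorphism is $f\mapsto f(v)-\sum_{i\in I(v)}z_i^f(v)b_i(v)$.
\end{proof}

\begin{lemma}\label{l:null}
Let $h_k\in C(C,G)$ satisfy $c(h_k)=0$ and converge uniformly to a constant $a$.
Then $a=0$, only finitely many indices occur in the sequence $(h_k)$, and
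$z_i^{h_k}b_i\to0$ uniformly for every $i\in I$.
\end{lemma}
\begin{proof}
The set $\{a\}\cup\bigcup_kh_k(C)$ is compact. By Lemma \ref{l:G}(iii), the
indices that occur form a finite set $J$, and the functions $z_i^{h_k}$ have a
common bound. For each $x$, the subgroup $\sum_{i\in J}\Z b_i(x)$ is discrete,
hence closed, so it contains $a$. By \eqref{eq:zero}, $a=0$.

Since $b_i$ is continuous and vanishes outside $U_i$, it now suffices to show
that, for every compact set $N\subseteq U_i$, the function $z_i^{h_k}$ vanishes on
$N$ for all large $k$. We may assume that $N$ contains a closed ball $B$ about
$c_i$.

Suppose that $z_i^{h_k}(x_k)\ne0$ and $x_k\in N$ for infinitely many $k$. If
$x_k\in B$, we can move it within its component in $B$ to the boundary of $B$. So
we may assume that $x_k\notin\inte B$. Along a subsequence,
$x_k\to x\in U_i\setminus\{c_i\}$ and $z_i^{h_k}(x_k)$ is a constant $z\ne0$. The
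$A_i$-coordinate of $h_k(x_k)$ then tends to $z[x]_i\ne0$, a contradiction.
\end{proof}

\section{Metrizability cannot be omitted}\label{s:ex2}

Let $G$ be the group of Section \ref{s:cook}. Put $S_k=S^0$ for even $k$ and
$S_k=S^1$ for odd $k$. In $C\times\N$, identify $(s,k)$ with $(s,k+1)$ for all
$k\in\N$ and $s\in S_k$. Let $W$ be the one-point compactification of the
resulting locally compact second countable space, and let $p$ be the added point.
We call the image of $C\times\{k\}$ the $k$th \emph{sheet}.

An element $f\in C(W,G)$ is a sequence $(f_k)$ in $C(C,G)$ that converges
uniformly to the constant $f(p)$ and satisfies $f_k=f_{k+1}$ on $S_k$. The
topology of $\Cm$ is the one inherited from $\Cp{C}{G}^\N$. By Proposition
\ref{p:rep}, all the constants $c(f_k)$ are equal. Lemma \ref{l:null}, applied to
$f_k-c(f_0)$, gives
\begin{equation}\label{eq:fp}
f(p)=c(f_k)\quad\text{for all }k\in\N.
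\end{equation}

Let $P$ be the subgroup of $\Cp{C}{G}^\N$ consisting of the sequences $(h_k)$ that
converge uniformly to $0$ and satisfy $h_k=0$ on $S_k$ for every $k$.

\begin{lemma}\label{l:cut}
$\Cm\cong\Cp{C}{G}\times P$.
\end{lemma}
\begin{proof}
Let $I_k$ be the set of all $i=(x,m)\in I$ such that $m\le k$ and
$U_i\cap S_k=\emptyset$. For $u\in C(C,G)$, define
\[
Q_ku=u-\sum_{i\in I_k}z_i^u\,b_i .
\]
Then $c(Q_ku)=c(u)$, and $Q_ku=u$ on $S_k$. For each $v\in C$, only finitely many
$i\in I_k$ have $c_i=v$. Hence $Q_k$ is a continuous endomorphism of $\Cp{C}{G}$
by Lemma \ref{l:cont}(i),(ii). Also,
\begin{equation}\label{eq:Ik}
(x,m)\in I_k\cup I_{k+1}\quad\text{whenever }k\ge m.
\end{equation}

Define $\Phi(f)=(f_0,(h_k))$, where $h_k=f_{k+1}-Q_kf_k$. Clearly $h_k=0$ on
$S_k$. By \eqref{eq:fp} and Lemma \ref{l:null}, the functions $f_k$ involve only
finitely many indices and their components tend uniformly to $0$. So $h_k\to0$
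uniformly. Thus $\Phi$ is a continuous injective homomorphism into
$\Cp{C}{G}\times P$.

Conversely, let $f_0\in C(C,G)$ and $(h_k)\in P$. Define $f_{k+1}=h_k+Q_kf_k$
recursively. Then $f_{k+1}=f_k$ on $S_k$. Since $S_k$ is infinite, $c(h_k)=0$, so
$c(f_k)=c(f_0)$ for all $k$. By Lemma \ref{l:null}, the functions $h_k$, and hence
the functions $f_k$, involve only finitely many indices. By \eqref{eq:Ik}, we have
$Q_{k+1}Q_kf_k=c(f_0)$ for all large $k$, and then
\[
f_{k+2}=h_{k+1}+Q_{k+1}h_k+c(f_0).
\]
The components of $h_k$ tend uniformly to $0$, so $f_k\to c(f_0)$ uniformly. Hence
$\Phi$ is onto. Each $f_k$ depends continuously on $f_0,h_0,\dots,h_{k-1}$, so
$\Phi^{-1}$ is continuous.
\end{proof}

Let $\Delta$, $\delta_0$, $D=\Delta\times\Psi$ and $R$ be associated with $(W,p)$
as in Section \ref{s:plank}. We want to apply Lemma \ref{l:plank}(iii). Over $p$,
this requires correcting the functional $f\mapsto f(p)=c(f_0)$ so that it becomes
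continuous. Lemma \ref{l:cont}(iii) provides such a correction for each $v\in C$,
and we distribute these corrections over the points of $\Psi$.

\begin{lemma}\label{l:theta}
There is a homomorphism $\Theta$ satisfying the hypothesis of Lemma
\ref{l:plank}(iii).
\end{lemma}
\begin{proof}
For finite binary sequences $s$, choose nondegenerate subcontinua $K_s$ of $C$
such that $K_{s0}$ and $K_{s1}$ are disjoint subsets of $K_s$, and the diameter of
$K_s$ tends to $0$ as the length of $s$ grows. For $\xi\in2^\N$, let $v(\xi)$ be
the only point of $\bigcap_nK_{\xi\res n}$. These points form a Cantor set, so we
can choose $w_s\in K_s$ different from all of them.

Fix an injection $y\mapsto\xi_y$ of $\Psi$ into $2^\N$, and put $v_y=v(\xi_y)$.
Call $i\in I$ \emph{special} if $c_i=v_y$ for some, necessarily unique,
$y=y(i)\in\Psi$. For such $i$, let $n(i)$ be the least $n$ with
$K_{\xi_{y(i)}\res n}\subseteq U_i$.

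\smallskip
\noindent\emph{Claim. If $\Sigma$ is a set of special indices on which $n(i)$ is
bounded, then $u\mapsto\sum_{i\in\Sigma}z_i^u(c_i)g_0$ is continuous on
$\Cp{C}{G}$.}

Let $n$ be a bound, let $i\in\Sigma$, and put $s=\xi_{y(i)}\res n$. The connected
set $K_s\subseteq U_i$ contains both $c_i$ and $w_s$. So $i\in I(w_s)$ and
$z_i^u(c_i)=z_i^u(w_s)$. Our map is thus a sum of $2^n$ maps of the kind
considered in Lemma \ref{l:cont}(i). This proves the claim.

\smallskip
Let $N_0\supseteq N_1\supseteq\cdots$ be a base of clopen neighborhoods of
$\delta_0$ in $\Delta$. For a special index $i$ with $y=y(i)$, define a compact
open set $O_i=N_{n(i)}\times V_i\subseteq D$, where
\[
V_i=\{y\}\ \text{ if }y\in\N,\qquad
V_i=\{y\}\cup\{m\in y:m\ge n(i)\}\ \text{ if }y\in\mathscr A .
\]
Let $\chi_i$ be the characteristic function of $O_i$, and put
\[
\Theta f=\sum_{i\text{ special}}z_i^{f_0}(c_i)\,\chi_i\,g_0
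\qquad(f\in C(W,G)).
\]
The sum is finite, so $\Theta$ is a homomorphism into $C_p^0(D,G)$. Fix
$d=(\delta,y)\in D$, and let $\Sigma_d$ be the set of special indices $i$ with
$d\in O_i$.

{\sl Case 1.} $\delta\ne\delta_0$. Then $R(d)\ne p$, so $f\mapsto f(R(d))$ is
continuous on $\Cm$. Since $\delta$ lies in only finitely many sets $N_n$, the
numbers $n(i)$ are bounded on $\Sigma_d$. By the claim, $f\mapsto\Theta f(d)$ is
continuous as well.

{\sl Case 2.} $\delta=\delta_0$. Then $\Sigma_d$ is the disjoint union of
$\{i\in I:c_i=v_y\}$ and a set $\Sigma$. If $y\in\mathscr A$, then $\Sigma$ is
empty. If $y\in\N$, then $n(i)\le y$ for all $i\in\Sigma$. By \eqref{eq:fp},
\[
f(R(d))+\Theta f(d)=\Bigl(c(f_0)+\sum_{c_i=v_y}z_i^{f_0}(v_y)g_0\Bigr)
+\sum_{i\in\Sigma}z_i^{f_0}(c_i)g_0 .
\]
The first term is continuous by Lemma \ref{l:cont}(iii), and the second by the
claim.
\end{proof}

\begin{theorem}\label{t:ex2}
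There exist an Abelian NSS group $G$ and $G$-equivalent $G^\star$-regular spaces
$X$ and $Y$ such that $X$ is compact and $Y$ is not.
\end{theorem}
\begin{proof}
Let $T_k$ consist of two copies of $C$ glued along $S_k$. Put
$X_0=\alpha(C\times\N)$ and $X_1=\alpha\bigl(\bigoplus_{k\in\N}T_k\bigr)$. To a
function on $X_1$, assign its restriction to the first copies together with
$\infty$, and the sequence of its differences between the second and the first
copies. This gives
\begin{equation}\label{eq:X1}
\Cp{X_1}{G}\cong\Cp{X_0}{G}\times P .
\end{equation}
Define
\[
X=C\oplus X_1\oplus\alpha D,\qquad Y=Y(W,p)\oplus X_0\oplus\{*\}.
\]
Then $X$ is compact, and $Y$ is not compact by Lemma \ref{l:plank}(i). Lemmas
\ref{l:plank}(iii), \ref{l:theta} and \ref{l:cut}, together with \eqref{eq:X1},
give
\begin{align*}
\Cp{Y}{G}&\cong\Cp{Y(W,p)}{G}\times G\times\Cp{X_0}{G}\\
&\cong\Cm\times\Cp{\alpha D}{G}\times\Cp{X_0}{G}\\
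&\cong\Cp{C}{G}\times P\times\Cp{X_0}{G}\times\Cp{\alpha D}{G}\cong\Cp{X}{G}.
\end{align*}

It remains to check $G^\star$-regularity, for which we use the element $g_0$.
Consider a point of $W\setminus\{p\}$ or of some $T_k$, represented by $x\in C$.
Take $i=(x,m)$ with $m$ so large that $U_i$ misses each of the sets $S^0$, $S^1$
not containing $x$. The function that equals $b_i$ on every sheet (or copy of $C$)
containing the point, and $0$ elsewhere, is well defined and continuous. It takes
the value $g_0$ at the point, and its support is as small as we wish when $m$ is
large.

The functions $b_i$ also serve for the points of $C$ and $C\times\N$. The points
at infinity of $X_0$ and $X_1$, and all points of $\alpha D$, have bases of clopen
neighborhoods. By Lemma \ref{l:plank}(ii), both $X$ and $Y$ are
$G^\star$-regular.
\end{proof}

\section{Open questions}\label{s:open}

For NSS groups, $G^\star$-regularity suffices for the preservation of compactness
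when $G$ is metrizable, but not in general. We do not know what happens for the
strongest of the three regularity conditions. Corollary \ref{c:comp} gives a
positive answer to the next question when $G$ contains an arc.

\begin{question}
Let $G$ be a nontrivial NSS group. Does $G$-equivalence of
$G^{\star\star}$-regular spaces preserve compactness?
\end{question}

By Theorem \ref{t:psc}, the STAP property is necessary for Theorem
\ref{t:comp}(ii). We have not been able to decide whether the other assumption on
$G$ is needed for the preservation of compactness.

\begin{question}
Does $G$-equivalence preserve compactness for every STAP group $G$ that contains
an arc?
\end{question}

\end{document}
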